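\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exas}[theorem]{Examples}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{nist}[theorem]{}

\newcommand{\p}{\varphi}
\newcommand{\RO}{{\sf RO}}
\newcommand{\Op}{{\sf O}}
\newcommand{\Bo}{{\sf B}}
\newcommand{\Po}{{\sf P}}
\newcommand{\Fr}{{\sf L}}
\newcommand{\End}{{\sf End}}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\YY}{\mathcal Y}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\qs}{/\!\sim}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cl}{cl}

\title{\bf The Range of the de Vries Duality:\\ Hausdorff Spaces and Regular Frames}
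\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using lax squares in place of commutative ones, we extend the modified de Vries duality of Dimov, Ivanova-Dimova and Tholen to all Hausdorff spaces and to all strongly Hausdorff frames. The dual objects are complete Boolean algebras with a cover relation. The morphisms are equivalence classes of Boolean homomorphisms, composed as maps. For Tychonoff spaces this gives a duality that involves neither a compactification nor a universality condition. The range is optimal: a duality that assigns to each Tychonoff space its regular open algebra, and represents continuous maps by functions, cannot include any non-Hausdorff space. If the algebras are prescribed for compact Hausdorff spaces only, the exact bound is $T_1$.
\end{abstract}

\footnotetext[1]{{\em Keywords:} de Vries duality, Hausdorff space, regular frame, regular open set, complete Boolean algebra, cover relation, projective cover.}
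\footnotetext[2]{{\em Mathematics Subject Classification:} 54D10, 54H10, 06D22, 06E15, 18F70, 54G05.}

\section{Introduction}

The de Vries duality \cite{deV} recovers a compact Hausdorff space $X$ from the complete Boolean algebra $\RO(X)$ of its regular open sets and the relation $(U\ll V\iff\cl U\subseteq V)$. Its morphisms need not be Boolean homomorphisms, and they are not composed as maps. The {\em modified de Vries duality} of Dimov, Ivanova-Dimova and Tholen \cite[Theorem 4.9]{DIT1} avoids both drawbacks. It shows that $\bf KHaus$ is dually equivalent to a quotient ${\bf deVBoo}\qs$ of the category of de Vries algebras and $\ll$-preserving Boolean homomorphisms.

The duality has been extended to locally compact Hausdorff spaces, in its original form by Dimov \cite{D} and in its modified form in \cite{DIT2}. Bezhanishvili, Morandi and Olberding \cite{BMO} extended it to the category $\bf Tych$ of Tychonoff spaces, and \cite[Theorem 7.6]{DIT1} gives a second version of that extension. In both versions the dual of $X$ consists of the de Vries algebra of $\beta X$ together with the set $X$ or its power set, and it is subject to a universality condition that quantifies over all competing objects. As far as we know, $\bf Tych$ is the largest full subcategory of $\bf Top$ reached so far.

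Our first goal is to add the top two rows of the following diagram, in which the vertical arrows are full embeddings.
\[
\xymatrix@R=1.3pc@C=4pc{
({\bf HCov}\qs)^{\rm op}\ar[r]^-{\simeq} & {\bf Haus}\\
({\bf TCov}\qs)^{\rm op}\ar[r]^-{\simeq}\ar@{^(->}[u] & {\bf Tych}\ar@{^(->}[u]\\
({\bf deVBoo}\qs)^{\rm op}\ar[r]^-{\simeq}\ar@{^(->}[u] & {\bf KHaus}\ar@{^(->}[u]}
\]
The objects of $\bf HCov$ are complete Boolean algebras with a cover relation, and its morphisms are Boolean homomorphisms. The same construction yields all strongly Hausdorff frames, spatial or not (Theorem \ref{main}). For a semiregular space the algebra may be taken to be $\RO(X)$. For regular spaces and frames, the structure is a family of covers subject to four axioms, and the morphisms are simply the Boolean homomorphisms that preserve covers (Theorem \ref{regular}).

One would like to have such a duality for all topological spaces. Our second goal is to show that this is impossible and to locate the boundary (Theorem \ref{range}). Among dualities that represent continuous maps by functions or classes of functions:
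\begin{itemize}
\item those that keep $\RO(X)$ for Tychonoff spaces reach precisely the Hausdorff spaces;
\item those that keep the Booleanization for completely regular frames reach precisely the strongly Hausdorff frames;
\item those that keep $\RO(X)$ only for compact Hausdorff spaces reach precisely the $T_1$-spaces.
\end{itemize}
In the last case we construct the duality but do not axiomatize its objects.

Several of our tools are borrowed. Cover relations come from formal topology \cite{Sa}. The treatment of the regular case is modelled on the Booleanization and completion of uniform and nearness frames \cite{BP1,BHP}. Lemma \ref{twomaps} is a version for two maps of a theorem of Banaschewski and Pultr \cite{BP2}. That continuous maps lift to absolutes is classical; see \cite{DPR}. The role of $T_1$ in Theorem \ref{range} parallels its role for condensed sets \cite[Lecture II]{Sch}.

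Three other lines of work are related to ours. McKinsey--Tarski algebras describe all frames \cite{BRSW}, but that description uses Funayama envelopes rather than regular open algebras, and its morphisms have a composition of de Vries type. In \cite{ABC} the morphisms between de Vries algebras are relations, to which our impossibility results do not apply. Infinitary contact relations are studied in \cite{CDGS}.

The paper is organized as follows. Section 2 collects the facts we need. The extension theorem \cite[Theorem 3.6]{DIT1} works with commutative squares over projective covers, whereas the regular absolute of a non-regular space does not map continuously onto it. Section 3 therefore develops a framework based on lax squares. Section 4 translates it into cover relations, and Section 5 treats the regular case and recovers ${\bf deVBoo}\qs$. Section 6 proves the optimality results. It also shows that neither the infinitary structure nor the passage to equivalence classes can be avoided.

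\section{Brief review: de Vries, Isbell, Sikorski}

We assume the Axiom of Choice. Our general references are \cite{E} for topology, \cite{J,PP} for frames and \cite{K} for Boolean algebras. Boolean homomorphisms are only required to preserve the finite operations.

\begin{nist}\label{rev1}
{\em The modified de Vries duality.} Up to isomorphism, the de Vries algebras are the pairs $(\RO(X),\ll)$ with $X$ compact Hausdorff \cite{deV}. Two $\ll$-preserving Boolean homomorphisms $\p,\psi$ are identified in ${\bf deVBoo}\qs$ when
\[
\bigvee\{\p(b)\mid b\ll a\}=\bigvee\{\psi(b)\mid b\ll a\}\quad\text{for all }a.
\]
Let $\pi_X:EX\to X$ be the projective cover of $X$, where $EX$ is the Stone space of $\RO(X)$. Extremally disconnected compact Hausdorff spaces are projective in $\bf KHaus$ \cite{G}. The class representing $f:X\to Y$ consists of the Stone duals of the continuous maps $l:EX\to EY$ with $\pi_Yl=f\pi_X$ \cite[Section 4]{DIT1}.
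\end{nist}

\begin{nist}\label{rev2}
{\em Frames.} We write $\Op(X)$ for the frame of open sets of $X$. Hausdorff spaces are sober, so for Hausdorff $Y$ every frame homomorphism $\Op(Y)\to\Op(X)$ is $f^{-1}$ for a unique continuous $f$. A frame homomorphism is {\em dense} if it sends only $0$ to $0$.

With $u^*$ the pseudocomplement, the {\em Booleanization} $\Bo(L)=\{u^*\mid u\in L\}$ of a frame $L$ is a complete Boolean algebra, and $u\mapsto u^{**}$ is a dense frame homomorphism onto it. One has $\Bo(\Op(X))=\RO(X)$. The frame $L$ is {\em semiregular} if $\Bo(L)$ is join-dense in $L$. Writing $u\prec v$ for $u^*\vee v=1$, it is {\em regular} if $v=\bigvee\{u\mid u\prec v\}$ for all $v$. It is {\em completely regular} if every $v$ is the join of the elements $u_0$ that begin a family $(u_r)_{r\in\mathbb Q\cap[0,1]}$ with $u_1=v$ and $u_r\prec u_t$ for $r<t$. Compact regular frames are spatial. Every frame admits an injective frame homomorphism into a complete Boolean algebra \cite{Fu}.
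\end{nist}

\begin{nist}\label{rev3}
{\em Isbell's Hausdorff axiom.} The frame coproduct $L\oplus L$ is the tensor product of complete lattices \cite{JT}. Thus a map $L\times L\to M$ that preserves joins in each variable has the form $(u,v)\mapsto m(u\otimes v)$ with $m$ join-preserving. Put $d=\bigvee\{u\otimes v\mid u\wedge v=0\}$. The frame $L$ is {\em strongly Hausdorff} \cite{I} if its diagonal is closed, that is, if
\[
(u\otimes1)\vee d=(1\otimes u)\vee d\quad\text{for all }u\in L.
\]
Regular frames are strongly Hausdorff, but the topology of a Hausdorff space need not be.
\end{nist}

We shall use Sikorski's Theorem: a homomorphism from a subalgebra of a Boolean algebra into a complete Boolean algebra extends to the whole algebra. We also need the following relative of it (cf.\ Monteiro \cite{Mo}).

\begin{lm}\label{sandwich}
Let $A,A'$ be Boolean algebras, with $A'$ complete. Every map $A\to A'$ that preserves $0$, $1$ and binary meets lies pointwise below a Boolean homomorphism.
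\end{lm}

\begin{proof}
Such maps are closed under joins of non-empty chains, so the given one lies below a maximal one, $\p$. For $c\in A$ put $t=\p(c^*)^*$ and
\[
\p'(a)=(t^*\wedge\p(a))\vee(t\wedge\p(a\vee c^*)).
\]
Then $\p'$ preserves $0$, $1$ and binary meets, and $\p'\ge\p$. Hence $\p(c)=\p'(c)\ge\p(c^*)^*$. Since also $\p(c)\wedge\p(c^*)=0$, the map $\p$ preserves complements.
\end{proof}

\section{A lax framework for extending the duality}

\begin{defi}
A {\em presentation} of a frame $L$ is a dense frame homomorphism $e:L\to A$ into a complete Boolean algebra. We denote its right adjoint by $\iota:A\to L$.
\end{defi}

The map $\iota$ preserves meets, and $\iota(0)=0$ by density. Density also gives $(u\wedge v=0\iff e(v)\le e(u)^*)$, so that
\begin{equation}\label{star}
u^*=\iota(e(u)^*)\quad\text{for all }u\in L.
\end{equation}

\begin{defi}
Let $e:L\to A$ and $e':L'\to A'$ be presentations and $\p:A\to A'$ a Boolean homomorphism. A {\em minorant} of $\p$ is a map $g:L\to L'$ that preserves all joins and satisfies $e'g\le\p e$ or, equivalently, $g\iota\le\iota'\p$:
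\[
\xymatrix{L\ar[r]^{g}\ar[d]_{e}\ar@{}[rd]|{\ge} & L'\ar[d]^{e'}\\ A\ar[r]_{\p} & A'}
\]
The pointwise join of all minorants is again a minorant. We call it the {\em de Vries transform} $\p^\vee$ of $\p$, and we call $\p$ {\em continuous} if $\p^\vee(1)=1$. For continuous $\p,\psi$ we write $\p\sim\psi$ if $\p^\vee=\psi^\vee$.
\end{defi}

Formula \eqref{transform} below relates $\p^\vee$ to the transform of \cite{DIT1}. A composite of minorants is a minorant of the composite, and $1_L$ is a minorant of $1_A$. Presentations and continuous Boolean homomorphisms therefore form a category under map composition.

{\em For the rest of this section, $\LL$ is one of two full subcategories of the category of frames: that of the strongly Hausdorff frames, or that of the frames isomorphic to topologies of Hausdorff spaces.}

\begin{lm}\label{twomaps}
Let $L,L'$ be in $\LL$, and let $g,k:L\to L'$ be join-preserving maps with $g(u)\wedge k(v)=0$ whenever $u\wedge v=0$. Then, for all $u,v\in L$,
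\[
g(u)\wedge k(v)\le g(u\wedge v)\wedge k(u\wedge v).
\]
\end{lm}

\begin{proof}
Put $w=u\wedge v$, and let $L$ first be strongly Hausdorff. By \ref{rev3} there is a join-preserving $m:L\oplus L\to L'$ with $m(x\otimes y)=g(x)\wedge k(y)$, and $m(d)=0$ by hypothesis. The frame homomorphism $t\mapsto t\vee d$ onto ${\uparrow}d$ identifies $x\otimes1$ with $1\otimes x$ for all $x$. It therefore identifies both $u\otimes v$ and $w\otimes w$ with $w\otimes1$. So $u\otimes v\le(w\otimes w)\vee d$, and applying $m$ gives the claim.

Now let $L=\Op(Y)$ and $L'=\Op(X)$ with $Y$ Hausdorff, and let $x\in g(u)\cap k(v)$. As $g$ preserves unions, some $y\in u$ has the property that $x\in g(n)$ for every open neighbourhood $n$ of $y$. Likewise, some $y'\in v$ has this property for $k$. By hypothesis, $y$ and $y'$ have no disjoint neighbourhoods. Hence $y=y'\in w$, and $x\in g(w)\cap k(w)$.
\end{proof}

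\begin{theorem}\label{framework}
Let $e:L\to A$ and $e':L'\to A'$ be presentations of frames in $\LL$.

{\rm(1)} If $\p:A\to A'$ is continuous, then $\p^\vee$ is a frame homomorphism, and it is the only minorant of $\p$ that preserves $1$.

{\rm(2)} Every frame homomorphism $h:L\to L'$ is the transform of a continuous Boolean homomorphism. The Boolean homomorphisms with transform $h$ are precisely those lying above $e'h\iota$.

Consequently, $\sim$ is a congruence on the category of presentations of frames in $\LL$, and $\p\mapsto\p^\vee$ is a full and faithful functor from the quotient category to $\LL$.
\end{theorem}

\begin{proof}
(1) Let $g,k$ be minorants of $\p$. If $u\wedge v=0$, then
\[
e'(g(u)\wedge k(v))\le\p e(u)\wedge\p e(v)=0,
\]
so $g(u)\wedge k(v)=0$ by density. Thus Lemma \ref{twomaps} applies. With $g=k=\p^\vee$ it shows that $\p^\vee$ preserves binary meets. If $k(1)=1$, it gives $\p^\vee(u)=\p^\vee(u)\wedge k(1)\le k(u)$, so that $k=\p^\vee$.

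(2) By (1), $\p^\vee=h$ holds exactly when $h$ is a minorant of $\p$, that is, when $e'h\iota\le\p$. The map $e'h\iota$ preserves $0$, $1$ and binary meets, so Lemma \ref{sandwich} provides such a $\p$.

Finally, for composable continuous $\p,\psi$, the map $\psi^\vee\p^\vee$ is a minorant of $\psi\p$ that preserves $1$. Hence it equals $(\psi\p)^\vee$. For the same reason $(1_A)^\vee=1_L$.
\end{proof}

Applying the theorem to the presentations $\Op(X)\to\RO(X)$ gives the following.

\begin{cor}\label{ROmaps}
For Hausdorff spaces $X,Y$, the continuous maps $X\to Y$ correspond bijectively and functorially to the classes of continuous Boolean homomorphisms $\RO(Y)\to\RO(X)$. A Boolean homomorphism $\p$ represents $f$ if, and only if, $f^{-1}(V)\subseteq\p(V)$ for all $V\in\RO(Y)$.
\end{cor}

Here $e'h\iota$ is the map $V\mapsto\Int\cl f^{-1}(V)$, which in the compact case is de Vries' original morphism.

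\section{A duality for all Hausdorff spaces}

We now replace the frame in a presentation by a structure on the Boolean algebra. For $S,T\subseteq A$, put $S\wedge T=\{s\wedge t\mid s\in S,\ t\in T\}$.

\begin{defi}
A {\em cover algebra} is a complete Boolean algebra $A$ with a relation $\lhd$ between elements and subsets of $A$ that satisfies K1--K4 below. Here $b\in A$ is called {\em open} if $b\lhd S$ always implies $b\le\bigvee S$.
\begin{itemize}
\item[K1.] $0\lhd\emptyset$, and $a\lhd S$ whenever $a\le s$ for some $s\in S$.
\item[K2.] If $a\lhd S$, and $s\lhd T$ for all $s\in S$, then $a\lhd T$.
\item[K3.] If $a\lhd S$ and $a\lhd T$, then $a\lhd S\wedge T$.
\item[K4.] The open elements include $1$ and are closed under binary meets, and $a\lhd\{b\le a\mid b\text{ open}\}$ for all $a$.
\end{itemize}
The cover algebra is {\em reduced} if all its elements are open. In that case K4 follows from K1.
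\end{defi}

By K1 and K2, $S\mapsto[S]=\{a\mid a\lhd S\}$ is a closure operator on $\Po(A)$. Let $\Fr(A)$ be the lattice of its closed sets, and put
\[
\iota(a)=[\{a\}],\qquad e(u)=\bigvee\{b\in u\mid b\text{ open}\}.
\]

\begin{pro}\label{strict}
{\rm(1)} For a cover algebra $A$, the lattice $\Fr(A)$ is a frame, and $e$ is a presentation of it with right adjoint $\iota$. The set $\iota(A)$ is join-dense, and
\begin{equation}\label{cover}
a\lhd S\iff\iota(a)\le\bigvee\iota(S).
\end{equation}
If $A$ is reduced, then $\iota$ is an isomorphism $A\to\Bo(\Fr(A))$, and $\Fr(A)$ is semiregular.

{\rm(2)} Conversely, let $e:L\to A$ be a presentation with $\iota(A)$ join-dense. Then \eqref{cover} makes $A$ a cover algebra. Its open elements are those of $e(L)$, and its presentation is isomorphic to $e$.
\end{pro}

\begin{proof}
(1) By K1--K3 one has $[S]\cap[T]=[S\wedge T]$. Since closed sets are down-sets, this gives the frame law. Also $[S]=\bigvee\iota(S)$, which gives join-density and \eqref{cover}.

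If $u\subseteq\iota(a)$, then every open $b\in u$ satisfies $b\le a$, so $e(u)\le a$. Conversely, let $e(u)\le a$ and $c\in u$. The open elements below $c$ lie in $u$ and hence below $a$, so $c\lhd\{a\}$ by K4, K1 and K2. Thus $e$ is left adjoint to $\iota$ and preserves joins. It preserves finite meets by K4 and the infinite distributive law in $A$. It is dense because $\iota(0)=[\emptyset]$.

If $A$ is reduced, then $e\iota=1_A$, and \eqref{star} shows that $\iota(A)=\Bo(\Fr(A))$.

(2) K1--K3 hold because $L$ is a frame and $\iota$ preserves $0$ and meets. If $a\in e(L)$ and $a\lhd S$, then $a=e\iota(a)\le\bigvee e\iota(S)\le\bigvee S$, so $a$ is open. For every $a$ one has $e\iota(a)\le a$ and, since $\iota e\iota=\iota$, also $a\lhd\{e\iota(a)\}$. Hence the open elements are exactly those of $e(L)$, and K4 holds. Finally, $[S]\mapsto\bigvee\iota(S)$ is an order isomorphism $\Fr(A)\to L$. It commutes with the two maps $\iota$, and therefore with their left adjoints.
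\end{proof}

\begin{exas}\label{examples}
(1) For a semiregular frame $L$, the algebra $\Bo(L)$ is a reduced cover algebra with $\Fr(\Bo(L))\cong L$. For a semiregular space $X$ this is $\RO(X)$, with $(U\lhd S\iff U\subseteq\bigcup S)$.

(2) For an injective presentation, $\iota$ is surjective. So by \ref{rev2} every frame is isomorphic to some $\Fr(A)$. For $\Op(X)$ one may take $A=\Po(X)$, with $\iota=\Int$.
\end{exas}

\begin{defi}
An {\em end} of a cover algebra $A$ is a filter $\fx$ that meets $S$ whenever $a\in\fx$ and $a\lhd S$. (Ends are proper by K1.) We call $A$ {\em Hausdorff} if it satisfies:
\begin{itemize}
\item[H1.] If $a\lhd S$ fails, then some end contains $a$ and misses $S$.
\item[H2.] Any two distinct ends contain elements $a$ and $b$, respectively, with $a\wedge b=0$.
\end{itemize}
We call $A$ {\em strongly Hausdorff} if $\Fr(A)$ is strongly Hausdorff. A Boolean homomorphism between cover algebras is {\em continuous} if it is so for their presentations. With these morphisms, the Hausdorff and the strongly Hausdorff cover algebras form the categories $\bf HCov$ and $\bf sHCov$.
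\end{defi}

An end $\fx$ gives the frame homomorphism $\Fr(A)\to{\sf 2}$ that sends $u$ to $1$ exactly when $u$ meets $\fx$. Conversely, a frame homomorphism $p:\Fr(A)\to{\sf 2}$ gives the end $\{a\mid p\iota(a)=1\}$. So the ends form the space $\End(A)$ of points of $\Fr(A)$, with basic open sets $\{\fx\mid a\in\fx\}$.

Condition H1 says that $\Fr(A)$ is spatial. In its presence, H2 says that $\End(A)$ is Hausdorff. Indeed, disjoint elements of $A$ give disjoint basic open sets, while disjoint $u,v\in\Fr(A)$ lie below $\iota e(u)$ and $\iota e(v)$, where $e(u)\wedge e(v)=0$.

\begin{theorem}\label{main}
{\rm(The de Vries Duality Theorem for Hausdorff spaces and frames)}

{\rm(1)} $\End$ is a dual equivalence between ${\bf HCov}\qs$ and the category $\bf Haus$ of Hausdorff spaces and continuous maps.

{\rm(2)} $\Fr$ is an equivalence between ${\bf sHCov}\qs$ and the category of strongly Hausdorff frames.

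{\rm(3)} Both restrict to (dual) equivalences between the reduced cover algebras and the semiregular spaces, respectively frames.
\end{theorem}

\begin{proof}
The functors are full and faithful by Theorem \ref{framework} and \ref{rev2}. They are essentially surjective by Example \ref{examples}(2). Part (3) follows from Proposition \ref{strict}(1) and Example \ref{examples}(1).
\end{proof}

The morphisms of $\bf HCov$ and their equivalence can be expressed directly through $\lhd$.

\begin{pro}\label{explicit}
For a Boolean homomorphism $\p:A\to A'$ of Hausdorff cover algebras and $a\in A$, put
\[
\p^\sharp(a)=\{a'\in A'\mid a'\lhd\p(S)\text{ whenever }a\lhd S\}.
\]
Then $\p$ is continuous if, and only if, $1\lhd S$ always implies $1\lhd\bigcup_{s\in S}\p^\sharp(s)$. In that case $\p^\sharp=\p^\vee\iota$. Hence continuous $\p,\psi$ are equivalent exactly when $\p^\sharp=\psi^\sharp$.
\end{pro}

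\begin{proof}
We identify $\Fr(A)$ and $\Fr(A')$ with the topologies of $\End(A)$ and $\End(A')$. For $\fx\in\End(A')$ there is, by H2, at most one $\fy\in\End(A)$ with $\p(\fy)\subseteq\fx$. When it exists, we call it $f(\fx)$.

We claim that $\fx$ meets $\p(S)$ for all $S$ with $a\lhd S$ exactly when $f(\fx)$ exists and contains $a$. The latter condition is clearly sufficient. If it fails, then every end $\fy$ containing $a$ has an element $s_\fy$ with $\p(s_\fy)\notin\fx$. By H1, the set $S$ of these elements satisfies $a\lhd S$, which proves the claim. As $\p^\sharp(a)$ is the meet of the open sets $[\p(S)]$ with $a\lhd S$, we obtain
\[
\p^\sharp(a)=\Int f^{-1}(\iota(a)).
\]

If $\p$ is continuous, then $\p^\vee=k^{-1}$ for a continuous map $k$. The inequality $k^{-1}\iota\le\iota'\p$ says that $k=f$. So $\p^\sharp=\p^\vee\iota$, and the stated condition follows.

Conversely, assume the condition. Taking $S=\{1\}$ shows that $f$ is defined everywhere. Let $a\in f(\fx)$. By H2, the set $S=\{a\}\cup(A\setminus f(\fx))$ meets every end, so $1\lhd S$ by H1. Hence the point $\fx$ lies in the open set $\p^\sharp(s)$ for some $s\in S$. Then $s\in f(\fx)$, which forces $s=a$. Thus $\fx$ is an interior point of $f^{-1}(\iota(a))$. So $f$ is continuous, and $f^{-1}$ is a minorant of $\p$ that preserves $1$.
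\end{proof}

\section{Regular frames and Tychonoff spaces}

In the regular case it suffices to know the covers of $1$.

\begin{defi}
Let $\CC$ be a family of subsets of a complete Boolean algebra $A$, and write $a\ll b$ for $\{a^*,b\}\in\CC$. The pair $(A,\CC)$ is a {\em regular cover algebra} if:
\begin{itemize}
\item[R1.] $\{1\}\in\CC$; if $S\in\CC$ and each non-zero element of $S$ lies below an element of $T$, then $T\in\CC$.
\item[R2.] If $S\in\CC$, and $T_s\in\CC$ for all $s\in S$, then $\{s\wedge t\mid s\in S,\ t\in T_s\}\in\CC$.
\item[R3.] If $S\in\CC$, then $\{a\mid a\ll s\text{ for some }s\in S\}\in\CC$.
\item[R4.] $\bigvee S=1$ for all $S\in\CC$, and $a=\bigvee\{b\mid b\ll a\}$ for all $a\in A$.
\end{itemize}
The category $\bf RCov$ has these objects. Its morphisms are the Boolean homomorphisms $\p$ with $\p(S)\in\CC'$ for all $S\in\CC$.
\end{defi}

\begin{pro}\label{regobj}
The assignment $\CC=\{S\mid1\lhd S\}$ is a bijection from the reduced cover algebra structures on $A$ with $\Fr(A)$ regular onto the families satisfying {\rm R1--R4}. Its inverse is given by
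\begin{equation}\label{recover}
a\lhd S\iff\{b^*\}\cup S\in\CC\text{ for all }b\ll a.
\end{equation}
\end{pro}

\begin{proof}
Let $A$ be reduced and $\Fr(A)$ regular. By \eqref{star} one has $\iota(c)^*=\iota(c^*)$, so $c\ll a$ means $\iota(c)\prec\iota(a)$. If $v\prec u$ and $c=e(v)$, then $v\le\iota(c)\prec u$, again by \eqref{star}. Regularity therefore gives
\begin{equation}\label{approx}
u=\bigvee\{\iota(c)\mid\iota(c)\prec u\}\quad\text{for all }u\in\Fr(A).
\end{equation}
R1 and R2 follow from \eqref{cover}, and R3 from \eqref{approx}. R4 follows from \eqref{approx} and reducedness. If $a\lhd S$ and $b\ll a$, then $\iota(b)\prec\bigvee\iota(S)$, that is, $\{b^*\}\cup S\in\CC$. Conversely, the right-hand side of \eqref{recover} gives $\iota(b)\le\bigvee\iota(S)$ for all $b\ll a$, so that $a\lhd S$ by \eqref{approx}.

Now let $\CC$ satisfy R1--R4, and define $\lhd$ by \eqref{recover}. Note that $c\ll a$ implies $c\le a$, by R4. Axiom R1 gives K1 as well as $(1\lhd S\iff S\in\CC)$, and R1 and R2 together give K3.

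For K2, let $a\lhd S$, let $s\lhd T$ for all $s\in S$, and let $b\ll a$. By R3, the set
\[
U=\{c\mid c\ll b^*\text{ or }c\ll s\text{ for some }s\in S\}
\]
lies in $\CC$. For $c\in U$ put $T_c=\{1\}$ if $c\ll b^*$, and $T_c=\{c^*\}\cup T$ otherwise. Then $T_c\in\CC$, and each non-zero $c\wedge t$ with $t\in T_c$ lies below an element of $\{b^*\}\cup T$. So $\{b^*\}\cup T\in\CC$ by R2 and R1.

If $a\lhd S$, then R4 gives $b\le\bigvee S$ for all $b\ll a$, and hence $a\le\bigvee S$. So $A$ is a reduced cover algebra. Finally, applying R3 and R1 to $\{b^*,a\}$ for each $b\ll a$ shows that $a\lhd\{c\mid c\ll a\}$. Hence $\Fr(A)$ is regular.
\end{proof}

By \eqref{recover}, the ends of $(A,\CC)$ are the proper filters $\fx$ that meet every member of $\CC$ and in which every $a\in\fx$ has some $b\in\fx$ with $b\ll a$. Write $a\lll b$ if there are elements $c_r$ $(r\in\mathbb Q\cap[0,1])$ with $c_0=a$, $c_1=b$ and $c_r\ll c_t$ for $r<t$. We consider three further conditions:
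\begin{itemize}
\item[R5.] Every subset of $A$ that meets all ends lies in $\CC$.
\item[R6.] If $S\in\CC$, then $\{a\mid a\lll s\text{ for some }s\in S\}\in\CC$.
\item[R7.] Every member of $\CC$ has a finite subset that lies in $\CC$.
\end{itemize}

\begin{theorem}\label{regular}
The category $\bf RCov$ is a full subcategory of $\bf sHCov$, and in it
\[
\p\sim\psi\iff\p(a)\le\psi(b)\text{ whenever }a\ll b.
\]
The quotient ${\bf RCov}\qs$ is equivalent to the category of regular frames. Moreover:

{\rm(1)} its objects satisfying {\rm R5} are dual to the regular Hausdorff spaces;

{\rm(2)} its objects satisfying {\rm R5} and {\rm R6} form a category ${\bf TCov}\qs$ dual to $\bf Tych$;

{\rm(3)} its objects satisfying {\rm R7} form a category isomorphic to ${\bf deVBoo}\qs$.
\end{theorem}

\begin{proof}
If $\p$ is continuous and $S\in\CC$, then $1=\bigvee\p^\vee\iota(S)\le\bigvee\iota'\p(S)$, so $\p(S)\in\CC'$. Conversely, let $\p$ preserve covers, and put
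\[
g(u)=\bigvee\{\iota'\p(b)\mid\iota(b)\prec u\}.
\]
The map $g$ is monotone, $g(1)=1$ and $g\iota\le\iota'\p$. To see that it preserves joins, let $\iota(b)\prec\bigvee_iu_i$. By \eqref{approx}, the set $\{b^*\}\cup\{c\mid\iota(c)\prec u_i\text{ for some }i\}$ lies in $\CC$. Its image lies in $\CC'$, so $\iota'\p(b^*)\vee\bigvee_ig(u_i)=1$. Taking the meet with $\iota'\p(b)$ gives $\iota'\p(b)\le\bigvee_ig(u_i)$. Thus $g$ is a minorant and $\p$ is continuous. By Theorem \ref{framework}(1), $g=\p^\vee$. In particular,
\begin{equation}\label{transform}
\p^\vee\iota(a)=\bigvee\{\iota'\p(b)\mid b\ll a\},\qquad e'\p^\vee\iota(a)=\bigvee\{\p(b)\mid b\ll a\}.
\end{equation}

Hence the implication $(a\ll b\Rightarrow\p(a)\le\psi(b))$ holds exactly when $e'\p^\vee\iota\le\psi$. By Theorem \ref{framework}(2), this means $\psi\sim\p$. The equivalence with regular frames now follows from Theorem \ref{main} and Proposition \ref{regobj}.

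(1) H1 clearly implies R5. Conversely, assume R5, and suppose that $a\lhd S$ fails. Then $\{b^*\}\cup S\notin\CC$ for some $b\ll a$. An end missing this set meets $\{b^*,a\}$ and so contains $a$. Thus R5 says that the regular frame $\Fr(A)$ is spatial.

(2) We show that R6 is equivalent to complete regularity of $\Fr(A)$. Applying R6 and R1 to $\{b^*,a\}$ for each $b\ll a$ gives $a\lhd\{c\mid c\lll a\}$, so $\Fr(A)$ is completely regular. Conversely, if $(u_r)$ is a family as in \ref{rev2} with $u_1=\iota(a)$, then the elements $e(u_r)$ witness $e(u_0)\lll a$, and $u_0\le\iota e(u_0)$. So complete regularity gives $a\lhd\{c\mid c\lll a\}$, and R6 follows.

(3) R7 says that $\Fr(A)$ is compact. Up to isomorphism, $A$ is then $\RO(X)$ with $X$ compact Hausdorff, $\CC$ consists of the covers of $X$ by regular open sets, and $\ll$ is the de Vries relation. A set $S$ covers $X$ exactly when there is a finite $F\subseteq\RO(X)$ with $\bigvee F=1$ such that each element of $F$ is $\ll$ some element of $S$. Hence $\ll$ determines $\CC$, and a Boolean homomorphism preserves covers exactly when it preserves $\ll$. By \eqref{transform} and Theorem \ref{framework}(2), the relation $\sim$ is that of \ref{rev1}.
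\end{proof}

\begin{rem}
(1) Theorem \ref{regular}(2) assigns to a Tychonoff space $X$ the same Boolean algebra $\RO(X)\cong\RO(\beta X)$ as \cite{BMO} and \cite{DIT1}. Here, however, the points of $X$ are not part of the structure, and every axiom refers to the algebra $A$ alone.

(2) Beyond regularity, preservation of covers does not imply continuity. Let $Y$ be semiregular and Hausdorff but not regular. The canonical isomorphism of $\RO(Y)$ with the regular open algebra of the Iliadis absolute of $Y$ preserves covers. The map $f$ that it induces, as in the proof of Proposition \ref{explicit}, is the projection of the absolute onto $Y$, which is not continuous \cite[Section 6.6]{PW}.
\end{rem}

\section{How far the dualities can be extended}

\begin{defi}
A {\em representation by functions} of a full subcategory $\YY$ of $\bf Top$ assigns a set $A_Y$ to each $Y$ in $\YY$, in such a way that the continuous maps $X\to Y$ correspond bijectively to the equivalence classes of certain functions $A_Y\to A_X$. Nothing is assumed about composition. The representation is a {\em Boolean duality} if
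\begin{itemize}
\item the $A_Y$ are complete Boolean algebras;
\item the functions are Boolean homomorphisms and form a category under map composition;
\item the correspondence is functorial.
\end{itemize}
For a full category of frames we use the same terms, with the homomorphisms $L\to M$ represented by functions $A_L\to A_M$.
\end{defi}

The dualities of \cite{deV}, \cite{D} and \cite[Theorems 4.9 and 7.6]{DIT1} are all representations by functions with $A_X\cong\RO(X)$. Any representation by functions allows at most $|A_X|^{|A_Y|}$ continuous maps $X\to Y$. The next construction produces too many.

\begin{pro}\label{many}
{\rm(1)} Let the frame $L$ fail to be strongly Hausdorff. For every sufficiently large cardinal $\kappa$ there is a zero-dimensional frame $M$ with $|\Bo(M)|=2^\kappa$ and at least $2^{2^\kappa}$ frame homomorphisms $L\to M$.

{\rm(2)} Let the space $Y$ fail to be Hausdorff. For every sufficiently large $\kappa$ there is a zero-dimensional Hausdorff space $X$ with $|\RO(X)|=2^\kappa$ and at least $2^{2^\kappa}$ continuous maps $X\to Y$.
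\end{pro}

\begin{proof}
In both cases we start from a non-trivial complete Boolean algebra $Z$ and frame homomorphisms $h_0,h_1:L\to Z$ with $h_0(u)\wedge h_1(v)=0$ whenever $u\wedge v=0$.

In case (1), we embed the frame ${\uparrow}d\subseteq L\oplus L$ into some $Z$, and we put $h_0(u)=(u\otimes1)\vee d$ and $h_1(u)=(1\otimes u)\vee d$. Then $h_0\ne h_1$. In case (2), we take distinct points $y_0,y_1$ without disjoint neighbourhoods, and we put $L=\Op(Y)$, $Z={\sf 2}$ and $(h_i(V)=1\iff y_i\in V)$.

\medskip
{\em Step 1. There are a complete Boolean algebra $W$, a frame homomorphism $q:L\to W$ and a surjective Boolean homomorphism $\theta:W\to Z$ with $\theta q\ge h_0$ and $\theta q\ge h_1$.}

Take an injective frame homomorphism $q_0:L\to W_0$ into a complete Boolean algebra; in case (2), take the inclusion $\Op(Y)\to\Po(Y)$. The map
\[
\psi:W_0\to Z,\qquad\psi(w)=\bigvee\{h_0(u)\wedge h_1(v)\mid q_0(u\wedge v)\le w\},
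\]
preserves $1$ and binary meets. It preserves $0$ because $q_0$ is injective, and $\psi q_0\ge h_0,h_1$. Lemma \ref{sandwich} gives a Boolean homomorphism $\theta_0\ge\psi$.

In case (2), $\theta_0$ is surjective, and we put $(W,q,\theta)=(W_0,q_0,\theta_0)$. In case (1), let $W$ be the regular open algebra of the product of the Stone spaces of $W_0$ and $Z$. It contains the Boolean coproduct of $W_0$ and $Z$. Since projections are open maps, the embedding $W_0\to W$ preserves all joins, and we let $q$ be its composite with $q_0$. By Sikorski's Theorem, $\theta_0$ and $1_Z$ have a common extension $\theta:W\to Z$.

\medskip
{\em Step 2. The frame $M$.} Let $\kappa\ge|W|$ be infinite. By Hausdorff's theorem on independent families, there are sets $T_j\subseteq\kappa$ $(j\in J)$, with $|J|=2^\kappa$, such that no $T_j$ is covered, up to a finite set, by finitely many of the others. For each $j$ choose a free ultrafilter $p_j$ on $\kappa$ that contains $T_j$ and all $\kappa\setminus T_i$ with $i\ne j$.

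The elements of $W^\kappa$ that are constant on some member of $p_j$ form a subalgebra. Sending such an element, with constant value $c$, to $\theta(c)$ is a homomorphism. We extend it to $\theta_j:W^\kappa\to Z$ by Sikorski's Theorem. Then
\[
M=\{(w,z)\in W^\kappa\times Z^J\mid z_j\le\theta_j(w)\text{ for all }j\}
\]
is a subframe of $W^\kappa\times Z^J$. For $w\in W^\kappa$, the element $\overline w=(w,(\theta_j(w))_j)$ is complemented in $M$. The pseudocomplement of $(w,z)$ in $M$ is $\overline{w^*}$. Hence $\Bo(M)\cong W^\kappa$, and this algebra has cardinality $2^\kappa$.

To see that $M$ is zero-dimensional, let $(w,z)\in M$. For $\alpha\in\kappa$, let $w^\alpha$ agree with $w$ at $\alpha$ and vanish elsewhere. Then $\overline{w^\alpha}=(w^\alpha,0)$, since the $p_j$ are free. For $j\in J$, choose $c\in W$ with $\theta(c)=z_j$, and let $w^j$ be the meet of $w$ with the sequence that equals $c$ on $T_j$ and $0$ elsewhere. Then $\theta_j(w^j)=z_j$, and $\theta_i(w^j)=0$ for $i\ne j$. So $(w,z)$ is the join of the elements $\overline{w^\alpha}$ and $\overline{w^j}$.

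\medskip
{\em Step 3. The morphisms.} For $\sigma:J\to\{0,1\}$ put
\[
H_\sigma(u)=\big((q(u))_{\alpha\in\kappa},\ (h_{\sigma(j)}(u))_{j\in J}\big).
\]
This element lies in $M$ by Step 1, and $H_\sigma:L\to M$ is a frame homomorphism. In case (1), distinct $\sigma$ give distinct homomorphisms.

In case (2), $M$ is a zero-dimensional topology on the set $X=(Y\times\kappa)\sqcup J$. The points of $Y\times\kappa$ are isolated, and $(Y\times T_j)\cup\{j\}$ is open. So $X$ is $T_0$, and therefore Hausdorff. One has $H_\sigma=f_\sigma^{-1}$, where $f_\sigma(y,\alpha)=y$ and $f_\sigma(j)=y_{\sigma(j)}$. The maps $f_\sigma$ are thus continuous, and they are distinct.
\end{proof}

\begin{theorem}\label{range}
{\rm(1)} A full subcategory $\YY\supseteq\bf Tych$ of $\bf Top$ has a representation by functions with $A_X=\RO(X)$ for all Tychonoff spaces $X$ if, and only if, all its spaces are Hausdorff.

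{\rm(2)} A full category of frames containing the completely regular ones has a representation by functions with $A_M=\Bo(M)$ for all completely regular $M$ if, and only if, all its frames are strongly Hausdorff.

{\rm(3)} A full subcategory $\YY\supseteq\bf KHaus$ of $\bf Top$ has a representation by functions with $A_X=\RO(X)$ for all compact Hausdorff spaces $X$ if, and only if, all its spaces are $T_1$.

In each case the representation may then be chosen to be a Boolean duality that extends the modified de Vries duality.
\end{theorem}

\begin{proof}
(1), (2) For sufficiency, apply Theorem \ref{framework} to the presentations $L\to\Bo(L)$, and use Theorem \ref{regular}(3). For necessity, suppose that some $Y$ is not Hausdorff, and apply Proposition \ref{many}(2) with $\kappa\ge|A_Y|$. This gives $2^{2^\kappa}\le(2^\kappa)^\kappa=2^\kappa$, a contradiction. For frames, use Proposition \ref{many}(1) in the same way.

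(3) Suppose that $Y$ has points $y_0\ne y_1$ with $y_1\in\cl\{y_0\}$. Let $\kappa\ge|A_Y|$ be infinite, and let $X=\beta\kappa$, with $\kappa$ discrete. For each $x\in X$, the map that sends $x$ to $y_1$ and all other points to $y_0$ is continuous. Since $|X|=2^{2^\kappa}$ and $|\RO(X)|=2^\kappa$, we reach the same contradiction.

Conversely, for each $T_1$-space $Y$ we define a map $p_Y:D_Y\to Y$. If $Y$ is compact Hausdorff, it is the projective cover $\pi_Y$. Otherwise, $D_Y$ is the topological sum of the spaces $EK$, taken over all pairs $(K,k)$ with $K$ closed in $[0,1]^{Y\times Y}$ and $k:K\to Y$ continuous, and $p_Y$ equals $k\pi_K$ on the summand indexed by $(K,k)$.

We claim that every continuous map $g:P\to Y$, with $P$ compact Hausdorff and extremally disconnected, lifts along $p_Y$. For compact Hausdorff $Y$ this is Gleason's Theorem. Otherwise, the fibres of $g$ are closed, and we separate each pair of them by a Urysohn function. These functions combine to a continuous map $r$ of $P$ onto a closed set $K\subseteq[0,1]^{Y\times Y}$, and $g$ is constant on the fibres of $r$. As $r$ is a quotient map, $g=kr$ with $k$ continuous. Lifting $r$ along $\pi_K$ proves the claim.

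It follows that $p_Y$ is surjective, and that every continuous $f:X\to Y$ admits a continuous $l:D_X\to D_Y$ with $p_Yl=fp_X$. Let $A_Y$ be the clopen algebra of $D_Y$; it is a product of complete Boolean algebras. We represent $f$ by the class of all $l^{-1}:A_Y\to A_X$ with $l$ as above. The homomorphism $l^{-1}$ determines $l$, and $l$ determines $f$. Identities and composites of liftings are liftings. So this is a Boolean duality, and on $\bf KHaus$ it is the one described in \ref{rev1}.
\end{proof}

Our cover relations are infinitary, and for spaces that are not semiregular we replaced $\RO(X)$ by another algebra. The next result shows that both features are forced. We put $\beth_0(\kappa)=\kappa$ and $\beth_{n+1}(\kappa)=2^{\beth_n(\kappa)}$.

\begin{pro}
{\rm(1)} No set of relations on $A=\RO(X)$, with their number and arities fixed in advance, determines every Tychonoff space $X$ up to homeomorphism.

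{\rm(2)} No relation between elements and subsets of $A=\RO(X)$ determines every Hausdorff space $X$ up to homeomorphism.
\end{pro}

\begin{proof}
Let $\kappa$ be an infinite discrete cardinal. All spaces below have $\kappa$ as their dense set of isolated points, so that $A\cong\Po(\kappa)$. The compact space $R=\beta\kappa\setminus\kappa$ has $\beth_2(\kappa)$ points.

(1) If $\kappa$ bounds the number of relations and their arities, then $\Po(\kappa)$ carries at most $\beth_2(\kappa)$ such structures. But there are $\beth_3(\kappa)$ spaces $X$ with $\kappa\subseteq X\subseteq\beta\kappa$. Homeomorphisms between them are induced by permutations of $\kappa$, so they fall into $\beth_3(\kappa)$ homeomorphism classes.

(2) There are $\beth_3(\kappa)$ subsets of $A\times\Po(A)$, whereas the set $R$ carries $\beth_4(\kappa)$ free ultrafilters $\mathcal U$. Given $\mathcal U$, with limit $p$ in $R$, let $\tau$ be the topology on $R$ in which $T$ is open if $p\notin T$ or $T\in\mathcal U$. It refines the usual topology of $R$, and it determines $\mathcal U$. Refine the topology of $\beta\kappa$ by the sets $\kappa\cup T$ with $T\in\tau$. The result is a Hausdorff space in which $\kappa$ is dense and $R$ has the topology $\tau$. We obtain $\beth_4(\kappa)$ topologies on the set $\beta\kappa$, and each homeomorphism class contains at most $\beth_3(\kappa)$ of them.
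\end{proof}

We finally turn to the equivalence relation $\sim$. A continuous map is {\em quasi-open} if the image of every non-empty open set has non-empty interior. For quasi-open maps of compact Hausdorff spaces, Fedorchuk's duality \cite{F} needs neither a quotient nor a modified composition. Projective covers are known not to be natural on all of $\bf KHaus$ \cite{AHRT}. In fact, not a single map can be added to Fedorchuk's category.

\begin{pro}
Let $\YY$ be a subcategory of $\bf KHaus$ containing all quasi-open maps, and let $F:\YY^{\rm op}\to\bf Set$ be a functor with $F(X)=\RO(X)$. Suppose that every $F(f)$ preserves $0$ and $1$, and that $F(g)(V)=\Int\cl g^{-1}(V)$ whenever $g$ is quasi-open. Then every morphism of $\YY$ is quasi-open.
\end{pro}

\begin{proof}
Let $f:X\to Y$ in $\YY$ fail to be quasi-open. Then $N=f(C)$ is nowhere dense for some non-empty regular closed set $C\subseteq X$. The inclusion of $C$ is quasi-open, so the restriction $f'=f|_C$ lies in $\YY$.

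Glue two copies of $Y$ along $N$. The result is a compact Hausdorff space, and the two embeddings $g_0,g_1$ of $Y$ into it are quasi-open. The set $V=g_0(Y\setminus N)$ is regular open, with $F(g_0)(V)=1$ and $F(g_1)(V)=0$. Since $g_0f'=g_1f'$, we obtain $1=F(f')(1)=F(f')(0)=0$ in $\RO(C)$. This contradicts $C\ne\emptyset$.
\end{proof}

\end{document}
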